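\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}

\begin{document}

\title{Badly approximable algebraic series of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct algebraic power series of odd degree, over finite fields of odd characteristic, whose continued fractions have bounded partial quotients. In fact all the partial quotients are linear. Over every $\bF_q$ with $q\geq 5$ odd, prime fields included, we obtain such series in infinitely many odd degrees. If the finite field of characteristic $p$ is allowed to vary, we obtain every prime degree $d\geq p$. In particular, there is a cubic series over $\bF_{27}$ with bounded partial quotients. The examples come from dihedral extensions of Kummer and Artin--Schreier type. We show that the Frobenius map reduces their continued fractions to the iteration of finitely many rational functions of one variable, and we find sets of initial values whose orbits never degenerate.
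\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Every irrational series $\alpha\in\bF_q(\!(T^{-1})\!)$ has a continued fraction expansion
\begin{equation}
\alpha=[a_0;a_1,a_2,\dots],\qquad a_i\in\bF_q[T],\quad \deg a_i\geq1\ \text{ for } i\geq 1,
\end{equation}
cf.\ \cite{Schmidt}. The series is \emph{badly approximable} if the degrees of the partial quotients $a_i$ are bounded. Quadratic series have this property, since their expansions are eventually periodic. A real algebraic number of degree at least three is expected never to have bounded partial quotients. In positive characteristic algebraic elements behave differently, as was first observed by Mahler \cite{Mahler}, and one would like to know in which degrees badly approximable series exist.

\subsubsection{Characteristic two}
The first non-quadratic example is due to Baum and Sweet \cite{BS76}. They proved that the root of
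\[
T\alpha^3+\alpha+T=0
\]
in $\bF_2(\!(T^{-1})\!)$ has partial quotients of degree at most two. They went on to describe all series over $\bF_2$ with linear partial quotients \cite{BS77}. Further cubic examples in characteristic two were investigated by Robbins \cite{Robbins}.

\subsubsection{Odd characteristic}
Mills and Robbins \cite{MR} found a quartic series over $\bF_3$ with linear partial quotients, as well as examples over $\bF_p$, $p\geq5$, which satisfy equations of degree $p+1$. Their method has been developed into large families by Lasjaunias, Ruch and Yao \cite{LR,Las08,LY}. These series are given as roots of equations of degree $p^t+1$, and their exact degrees are in most cases undetermined. Explicit continued fractions of any prescribed degree were constructed in \cite{Las18}, but in degree at least three their partial quotients are unbounded.

As far as we know, no badly approximable algebraic series in odd characteristic has been shown to have odd degree. In particular, no analogue of the Baum--Sweet cubic has been exhibited.

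\subsection{Overview of our main results}
We show that badly approximable series of odd degree exist in every odd characteristic. Our first result keeps the field fixed.

\begin{thm}\label{t:fields}
Let $q\geq5$ be an odd prime power. For infinitely many odd integers $d$ there is a series in $\bF_q(\!(T^{-1})\!)$, algebraic of degree $d$ over $\bF_q(T)$, whose partial quotients $a_1,a_2,\dots$ all have degree one.
\end{thm}

The second one prescribes the degree.

\begin{thm}\label{t:degrees}
Let $p$ be an odd prime and let $d\geq3$ be an odd integer. Assume one of the following:
\begin{enumerate}
\item[(i)] $d$ is a power of $p$;
\item[(ii)] $d$ is prime to $p$ and has a prime factor larger than $p$.
\end{enumerate}
Then for some power $q$ of $p$ there is a series in $\bF_q(\!(T^{-1})\!)$, algebraic of degree $d$ over $\bF_q(T)$, whose partial quotients $a_1,a_2,\dots$ all have degree one.
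\end{thm}

Thus every prime $d\geq p$ occurs, and so does every odd $d$ prime to $p$ outside a set of density zero. For $p=3$ every odd $d\geq 5$ prime to $3$ occurs. All the examples are explicit. The simplest one is the following.

\begin{cor}\label{c:cubic}
Let $\theta\in\bF_{27}$ satisfy $\theta^3=\theta+1$. The series $\alpha=\theta+O(T^{-1})\in\bF_{27}[\![T^{-1}]\!]$ defined by
\[
(T-1)\alpha^3=(T+1)(\alpha+1)
\]
is cubic over $\bF_{27}(T)$, and its partial quotients $a_1,a_2,\dots$ all have degree one.
\end{cor}

\begin{rem}\label{r:assumptions}
The hypotheses enter as follows.
\begin{enumerate}
\item For Theorem \ref{t:degrees} we need a prime which exceeds the degrees of certain rational functions. These degrees are at most $2$ in case (i) and at most $p$ in case (ii).
\item For Theorem \ref{t:fields} we need an odd prime dividing $q^2-1$. Such a prime exists exactly when $q\neq3$.
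\end{enumerate}
\end{rem}

\subsection{Outline of our approach}
In Section \ref{s:series} we write $T=z+z^{-1}$ and define two families of series. Each generates the fixed field of a reflection in an extension of degree $2d$ of the field of rational functions in $T$. This is the source of the odd degrees.

The Kummer family is treated in Sections \ref{s:schur} and \ref{s:proof}. The change of variable from $T$ to $z$ is Szeg\H{o}'s passage from the real line to the unit circle, and it lets us replace the continued fraction algorithm by Schur's algorithm \cite{Schur,Simon}. On the circle the Frobenius map acts like the sieving of orthogonal polynomials \cite{AAA,IL}. The use of a Frobenius equation to propagate linear partial quotients goes back to Mills and Robbins \cite{MR}. Our main tool is Proposition \ref{p:frobenius}, which shows that $p$ consecutive steps of the algorithm are governed by a single scalar, transformed by explicit rational functions. We keep this scalar away from the degenerate values in two ways. In general we use the degree of the field that it generates. For special exponents the rational functions are linear, and we use its multiplicative order instead. The second argument also works over prime fields.

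Section \ref{s:AS} treats the Artin--Schreier family by computing Toeplitz determinants. A recursion of the same shape as \eqref{eq:ASrecursion}, together with the idea of starting it in $\bF_{27}\setminus\bF_3$, was used by Lasjaunias \cite{Las08} for a root of a quartic equation. We do not claim that our series lie outside the families of \cite{Las08,LY}; our contribution is to obtain linear partial quotients and odd degree together.

In Section \ref{s:main} we choose the parameters and descend to $\bF_q$. The appendix contains the determinant calculations used in Section \ref{s:proof}.

\subsection{Open problems}
\subsubsection{The remaining degrees}
Theorem \ref{t:degrees} does not cover every odd degree. In particular, we do not know whether a cubic series in characteristic $p\geq5$ can be badly approximable.

\subsubsection{The field with three elements}
Theorem \ref{t:fields} covers every finite field of odd order except $\bF_3$. We have no example of odd degree over $\bF_3$.

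\section{The Kummer and Artin--Schreier series}\label{s:series}

\subsection{Notation and setup}
\subsubsection{The fields}
Let $p$ be an odd prime and let $k$ be an algebraic closure of $\bF_p$. We put
\[
T=z+z^{-1}.
\]
Then $k[\![T^{-1}]\!]=k[\![z]\!]$, and $O(T^{-n})$ has the same meaning as $O(z^n)$. The constant term of $\alpha\in k[\![T^{-1}]\!]$ is denoted by $\alpha(\infty)$. By the degree of an algebraic series we mean its degree over $k(T)$. If its coefficients lie in $\bF_q$, this is also its degree over $\bF_q(T)$, because $k$ and $\bF_q(\!(T^{-1})\!)$ are linearly disjoint over $\bF_q$.

\subsubsection{Reversed polynomials}
For $M\geq-1$ let $V_M\subset k[z]$ be the space of polynomials of degree at most $M$, so that $V_{-1}=0$. For $W\in V_M$ we write
\[
W^*=z^MW(z^{-1})\in V_M .
\]
The star always refers to the space $V_M$ in which $W$ has been placed.

\subsection{Perfect series}
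\begin{defe}
A series $\alpha\in k[\![T^{-1}]\!]$ is \emph{perfect} if for no $n\geq0$ there is a non-zero pair $P,Q\in k[T]$ of degrees at most $n$ with
\begin{equation}\label{eq:perfect}
Q\alpha-P=O(T^{-n-2}).
\end{equation}
\end{defe}

\begin{lem}\label{l:perfect}
\begin{enumerate}
\item A perfect series is irrational, and its partial quotients $a_1,a_2,\dots$ have degree one.
\item Perfectness and the degree are preserved by the substitutions $T\mapsto cT$ with $c\in k^\times$, and by the maps $\alpha\mapsto(c_1\alpha+c_2)/(c_3\alpha+c_4)$ with $c_i\in k$, $c_1c_4\neq c_2c_3$ and $c_3\alpha(\infty)+c_4\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A rational series clearly admits a solution of \eqref{eq:perfect}. The convergents $P_i/Q_i$ of an irrational $\alpha\in k[\![T^{-1}]\!]$ satisfy $\deg P_i\leq\deg Q_i$ and
\[
Q_i\alpha-P_i=O(T^{-\deg Q_i-\deg a_{i+1}}).
\]
So $\deg a_{i+1}\geq2$ would give a solution of \eqref{eq:perfect}.

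(2) For the second operation use
\[
Q(c_1\alpha+c_2)-P(c_3\alpha+c_4)=(c_1Q-c_3P)\alpha-(c_4P-c_2Q).
\]
The other assertions are clear.
\end{proof}

\subsection{The two families}
\subsubsection{Degree prime to $p$}\label{sss:kummer}
Let $d\geq3$ be odd and prime to $p$, and let $a$ be an integer prime to $d$. Let $\theta\in k^\times$, put $b=-\theta^d$, and assume that $b^2\neq1$. Define
\[
B=\frac{z-b}{1-bz}.
\]
Since $B(0)=\theta^d$, there is a unique $\chi=\chi_\theta\in k[\![z]\!]$ with $\chi^d=B$ and $\chi(0)=\theta$.

\begin{defe}
The \emph{Kummer series} attached to $(d,a,\theta)$ is
$\displaystyle \alpha=\frac{\chi^a-z}{1-z\chi^a}$.
\end{defe}

\subsubsection{Degree a power of $p$}\label{sss:AS}
Let $d>1$ be a power of $p$ and let $\theta\in k$ satisfy $\theta^d=\theta+1$. Define
\[
H=\frac{1+z}{1-z},\qquad F=\theta-\sum_{i\geq0}(H-1)^{d^i}.
\]
Then $F^d-F=H$.

\begin{defe}
The \emph{Artin--Schreier series} attached to $(d,\theta)$ is $\alpha=F/H$.
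\end{defe}

As $H^2=(T+2)/(T-2)$, this is the unique series with constant term $\theta$ such that
\begin{equation}\label{eq:ASequation}
(T+2)^{(d-1)/2}\alpha^d=(T-2)^{(d-1)/2}(\alpha+1).
\end{equation}

\subsubsection{The degrees}
\begin{lem}\label{l:degree}
In both families $\alpha$ lies in $\bF_p(\theta)[\![T^{-1}]\!]$ and has degree $d$.
\end{lem}
\begin{proof}
The first assertion is clear from the construction. Let $E=k(\chi)$, respectively $E=k(F)$. This is a rational function field. It contains $z$, which is a fractional linear function of $\chi^d$, respectively of $F^d-F$. Hence $[E:k(z)]=d$ and $[E:k(T)]=2d$. Moreover $E=k(z,\alpha)$; in the Kummer case this uses $\gcd(a,d)=1$.

The involution of $E$ given by $\chi\mapsto\chi^{-1}$, respectively $F\mapsto-F$, sends $z$ to $z^{-1}$. It fixes $T$ and $\alpha$. Therefore $z\notin k(T,\alpha)$, so $[E:k(T,\alpha)]=2$ and $[k(T,\alpha):k(T)]=d$.
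\end{proof}

\subsection{Elements of degree divisible by a prime}
For a finite field $k_0\subset k$ and a prime $\ell$, let $\cG(k_0,\ell)$ be the set of $x\in k$ such that $\ell$ divides $[k_0(x):k_0]$.

\begin{lem}\label{l:generic}
Let $x\in\cG(k_0,\ell)$. Then $x$ is not a root of a non-zero polynomial over $k_0$ of degree less than $\ell$, and $x^p\in\cG(k_0,\ell)$. If $g\in k_0(Y)$ is non-constant of degree less than $\ell$, then $g(x)\in\cG(k_0,\ell)$.
\end{lem}
\begin{proof}
The first assertion is clear, and the second follows from $k_0(x^p)=k_0(x)$. By the first assertion $x$ is not a pole of $g$. Since $[k_0(x):k_0(g(x))]\leq\deg g<\ell$, the prime $\ell$ divides $[k_0(g(x)):k_0]$.
\end{proof}

\section{The Schur algorithm and the Frobenius map}\label{s:schur}

In this section and the next we use the notation of \S\ref{sss:kummer}.

\subsection{Regular series}
The Schur algorithm applied to $\varphi\in k[\![z]\!]$ is the recursion
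\begin{equation}\label{eq:schur}
\varphi_0=\varphi,\qquad\gamma_n=\varphi_n(0),\qquad
\varphi_n=\frac{\gamma_n+z\varphi_{n+1}}{1+\gamma_nz\varphi_{n+1}} .
\end{equation}
It determines $\varphi_{n+1}\in k[\![z]\!]$ whenever $\gamma_n^2\neq1$.

\begin{defe}
The series $\varphi$ is \emph{$N$-regular} if $\gamma_n^2\neq1$ for $0\leq n<N$. It is \emph{regular} if it is $N$-regular for every $N$.
\end{defe}

Write the $p$-adic expansion of $a/d$ as
\[
a/d=\sum_{i\geq0}j_ip^i\in\bZ_p,\qquad 0\leq j_i\leq p-1,
\]
and let $\Gamma\subset k^\times$ be the finite group generated by $b$ and $-1$. We will prove the following.

\begin{thm}\label{t:regular}
Assume one of the following:
\begin{enumerate}
\item[(A)] the degree $[\bF_p(\theta):\bF_p(b)]$ has a prime factor $\ell>p$;
\item[(B)] every digit $j_i$ is $0$ or $p-1$, and $\theta\notin\Gamma$.
\end{enumerate}
Then $\chi^a$ is regular, and the Kummer series attached to $(d,a,\theta)$ is perfect.
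\end{thm}

We first translate regularity into linear algebra and then examine the effect of the Frobenius map. The theorem is deduced in Section \ref{s:proof}.

\subsection{One step of the algorithm}
For $\Psi\in k[\![z]\!]$, $\eps\in\{\pm1\}$ and $0\leq L\leq M+1$, put
\[
\cS_\eps(\Psi;M,L)=\{W\in V_M\mid W\Psi\equiv\eps W^*\bmod z^L\}.
\]
Note that $\cS_\eps(\Psi;M,0)=V_M$.

\begin{lem}\label{l:step}
Let $\gamma\in k$ with $\gamma^2\neq1$, let $1\leq m\leq L\leq M+1$, and suppose that
\[
\Psi=\frac{\gamma+z^m\Psi_1}{1+\gamma z^m\Psi_1},\qquad\Psi_1\in k[\![z]\!].
\]
Then $W\mapsto W_1:=W-\eps\gamma W^*$ is an isomorphism
\[
\cS_\eps(\Psi;M,L)\xrightarrow{\ \sim\ }\cS_\eps(\Psi_1;M-m,L-m).
\]
We have $W_1(0)=(1-\gamma^2)W(0)$, and for all $\lambda,\mu\in k$
\begin{equation}\label{eq:functional}
(1-\gamma^2)(\lambda W-\eps\mu W^*)=(\lambda-\gamma\mu)W_1-\eps(\mu-\gamma\lambda)z^mW_1^*,
\end{equation}
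where $W_1^*$ is taken in $V_{M-m}$.
\end{lem}
\begin{proof}
The map $W\mapsto W_1$ is an automorphism of $V_M$. The reversal of $W_1$ in $V_M$ is $W_2:=W^*-\eps\gamma W$, and
\begin{equation}\label{eq:inverse}
(1-\gamma^2)W=W_1+\eps\gamma W_2,\qquad(1-\gamma^2)W^*=W_2+\eps\gamma W_1 .
\end{equation}
Furthermore,
\[
(1+\gamma z^m\Psi_1)(W\Psi-\eps W^*)=z^m\Psi_1W_1-\eps W_2 .
\]
If the right-hand side vanishes modulo $z^L$, then $z^m$ divides $W_2$. This divisibility is equivalent to $W_1\in V_{M-m}$, and then $W_2=z^mW_1^*$. Dividing by $z^m$ gives the isomorphism. The two formulas follow from \eqref{eq:inverse}.
\end{proof}

For an $N$-regular series $\varphi$ we define $(\lambda_n,\mu_n)\in k^2\setminus\{0\}$, for $0\leq n\leq N$, by
\begin{equation}\label{eq:szego}
(\lambda_0,\mu_0)=(1,0),\qquad
\lambda_{n+1}=\lambda_n-\gamma_n\mu_n,\qquad
\mu_{n+1}=b(\mu_n-\gamma_n\lambda_n).
\end{equation}
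This is the Szeg\H{o} recursion evaluated at $z=b$. The scalar which we will follow is
\[
\eta_n(\varphi):=\mu_n/\lambda_n\in\bP^1(k).
\]

\begin{cor}\label{c:linear}
Let $N\geq1$ and let $\varphi$ be $(N-1)$-regular.
\begin{enumerate}
\item The series $\varphi$ is $N$-regular if and only if $\cS_\eps(\varphi;N-1,N)=0$ for both signs $\eps$.
\item If $\varphi$ is $N$-regular, then $\cS_\eps(\varphi;N,N)$ contains a polynomial $U$ with $U(0)=1$ and $U(b)=\lambda_N-\eps\mu_N$.
\end{enumerate}
\end{cor}
\begin{proof}
We apply Lemma \ref{l:step} repeatedly with $m=1$.

(1) After $N-1$ steps the space becomes $\cS_\eps(\varphi_{N-1};0,1)$. This is non-zero exactly when $\gamma_{N-1}=\eps$.

(2) After $N$ steps the space becomes $V_0=k$. Let $U$ be the preimage of the constant $c=\prod_{n<N}(1-\gamma_n^2)$. Then $U(0)=1$. Evaluating \eqref{eq:functional} at $z=b$ in every step gives $cU(b)=(\lambda_N-\eps\mu_N)c$.
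\end{proof}

\begin{lem}\label{l:regularperfect}
If $\varphi$ is regular, then $\alpha=(\varphi-z)/(1-z\varphi)$ is perfect.
\end{lem}
\begin{proof}
Suppose that $P,Q$ solve \eqref{eq:perfect}. Put $U=z^n(Q+zP)\in V_{2n+1}$. It is non-zero because $z\notin k(T)$, and $U^*=z^n(zQ+P)$. We get
\[
U\varphi-U^*=z^n(1-z\varphi)(Q\alpha-P)=O(z^{2n+2}).
\]
Thus $\cS_{1}(\varphi;2n+1,2n+2)\neq0$, contradicting Corollary \ref{c:linear}(1).
\end{proof}

\subsection{The Frobenius step}\label{ss:frobenius}
For $0\leq j\leq p$ and $0\leq r\leq p$, let $C_{j,r}$ be the endomorphism of $V_{j-1}$ which sends $W$ to the remainder of $z^rW^*$ modulo $(z-b)^j$. Define
\[
D_{j,r}(Y)=\det(1-YC_{j,r})\in\bF_p(b)[Y],
\]
with $D_{0,r}=1$. For $0\leq j\leq p-1$ and $1\leq r\leq p$, define
\begin{equation}\label{eq:g}
R_{j,r}(Y)=\frac{D_{j+1,r}(Y)}{D_{j,r-1}(Y)},\qquad
\rho_{j,r}(Y)=\frac{R_{j,r}(Y)}{R_{j,r}(-Y)},\qquad
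g_{j,r}=\frac{1-\rho_{j,r}}{1+\rho_{j,r}} .
\end{equation}

\begin{prop}\label{p:frobenius}
Let $\psi\in k[\![z]\!]$ and $\varphi=B^j\psi^p$ with $0\leq j\leq p-1$. Let $N=pn+r$ with $n\geq0$ and $1\leq r\leq p$. Assume that $\varphi$ is $(N-1)$-regular, that $\psi$ is $(n+1)$-regular, and that $\eta_{n+1}(\psi)\neq\infty$. Put
\[
y=\bigl(\eta_{n+1}(\psi)/b\bigr)^p .
\]
If $D_{j,r}D_{j+1,r}D_{j,r-1}$ vanishes neither at $y$ nor at $-y$, then $\varphi$ is $N$-regular and
\[
\eta_N(\varphi)=g_{j,r}(y).
\]
\end{prop}
\begin{proof}
In this proof $\gamma_i,\lambda_i,\mu_i$ without an argument are attached to $\psi$. We put $c=\prod_{i=0}^n(1-\gamma_i^{2p})$. By assumption $c\neq0$ and $\lambda_{n+1}\neq0$.

\emph{Step 1.} Let $M\in\{N-1,N\}$, let $U\in\cS_\eps(\varphi;M,N)$, and put $W=(z-b)^jU\in V_{M+j}$. Then $W^*=(1-bz)^jU^*$, so
\[
W\psi^p-\eps W^*=(1-bz)^j(U\varphi-\eps U^*).
\]
Hence $W\in\cS_\eps(\psi^p;M+j,N)$. Raising the recursion \eqref{eq:schur} for $\psi$ to the $p$-th power gives
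\[
\psi_i^p=\frac{\gamma_i^p+z^p\psi_{i+1}^p}{1+\gamma_i^pz^p\psi_{i+1}^p},\qquad0\leq i\leq n.
\]
We apply Lemma \ref{l:step} with $m=p$ for $i=0,\dots,n-1$. For $i=n$ we apply it with $m=r$ and $\Psi_1=z^{p-r}\psi_{n+1}^p$. This sends $W$ to a polynomial $X\in V_{M+j-N}$, and the linear map $U\mapsto X$ is injective. We have
\begin{equation}\label{eq:X0}
X(0)=c(-b)^jU(0).
\end{equation}
Now $z^p\equiv b^p$ modulo $(z-b)^p$. We use \eqref{eq:functional} in each step, starting from $(\lambda,\mu)=(1,0)$, and compare with the $p$-th power of \eqref{eq:szego}. The result is
\begin{equation}\label{eq:model}
c(z-b)^jU\equiv\lambda_{n+1}^pX-\eps(\mu_{n+1}/b)^pz^rX^*
=\lambda_{n+1}^p\bigl(X-\eps yz^rX^*\bigr)\pmod{(z-b)^p}.
\end{equation}

\emph{Step 2.} Take $M=N-1$. Then $X\in V_{j-1}$, and \eqref{eq:model} modulo $(z-b)^j$ reads $(1-\eps yC_{j,r})X=0$. As $D_{j,r}(\eps y)\neq0$, we get $X=0$ and so $U=0$. By Corollary \ref{c:linear}(1) the series $\varphi$ is $N$-regular.

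\emph{Step 3.} Take $M=N$ and let $U$ be as in Corollary \ref{c:linear}(2). Then $X\in V_j$. Put $A=1-\eps yC_{j+1,r}$. Since $j+1\leq p$, we may reduce \eqref{eq:model} modulo $(z-b)^{j+1}$, which gives
\[
AX=v(z-b)^j,\qquad v=c\lambda_{n+1}^{-p}U(b).
\]
We compute in two ways the determinant $\Delta$ of the vectors $AX,A(z),\dots,A(z^j)$ with respect to the basis $1,z,\dots,z^j$. On the one hand,
\[
\Delta=X(0)\det A=c(-b)^jD_{j+1,r}(\eps y)
\]
by \eqref{eq:X0}. On the other hand, $(z-b)^j$ is monic of degree $j$. So $\Delta$ equals $(-1)^jv$ times the determinant of the endomorphism $Z\mapsto A(zZ)\bmod(z-b)^j$ of $V_{j-1}$. The reversal of $zZ$ in $V_j$ is the reversal $Z^*$ of $Z$ in $V_{j-1}$, and therefore
\[
A(zZ)\equiv z\bigl(Z-\eps yz^{r-1}Z^*\bigr)\pmod{(z-b)^j}.
\]
Multiplication by $z$ modulo $(z-b)^j$ has determinant $b^j$. Thus
\[
\Delta=v(-b)^jD_{j,r-1}(\eps y).
\]
Comparing the two expressions, we obtain
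\[
\lambda_N(\varphi)-\eps\mu_N(\varphi)=U(b)=\lambda_{n+1}^pR_{j,r}(\eps y).
\]
The right-hand side is non-zero for both signs. Taking the quotient gives
\[
\frac{1-\eta_N(\varphi)}{1+\eta_N(\varphi)}=\rho_{j,r}(y),
\]
which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{t:regular}}\label{s:proof}
We find a subset of $k$ on which Proposition \ref{p:frobenius} always applies and which it preserves. Then we argue by induction.

\subsection{Part (i): an invariant set}
Define
\[
\cG=\cG(\bF_p(b),\ell)\ \text{ in case (A)},\qquad\cG=k^\times\setminus\Gamma\ \text{ in case (B)}.
\]

\begin{lem}\label{l:invariant}
\begin{enumerate}
\item The set $\cG$ does not contain $\pm1$. It is stable under $x\mapsto x^p$ and under multiplication by $\Gamma$.
\item If $e$ is an integer prime to $d$, then $\theta^e\in\cG$.
\item Let $j$ be one of the digits $j_i$, let $1\leq r\leq p$ and let $y\in\cG$. Then $D_{j,r}D_{j+1,r}D_{j,r-1}$ does not vanish at $\pm y$, and $g_{j,r}(y)\in\cG$.
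\end{enumerate}
\end{lem}
\begin{proof}
(1) In case (A) use Lemma \ref{l:generic}. In case (B) note that $x\mapsto x^p$ is an automorphism of $k^\times$ which maps $\Gamma$ onto itself.

(2) The element $\theta$ lies in $\cG$, and it belongs to the group generated by $\theta^e$ and $\theta^d=-b$. Hence $\theta^e$ and $\theta$ generate the same field over $\bF_p(b)$ and the same subgroup of $k^\times/\Gamma$.

(3) In case (A), each of the three determinants is a non-zero polynomial over $\bF_p(b)$ of degree at most $p<\ell$. By Lemma \ref{l:degreeg} the function $g_{j,r}$ is non-constant of degree at most $p$. So Lemma \ref{l:generic} applies. In case (B), Lemma \ref{l:extreme} shows that the roots of the three determinants lie in $\Gamma$, and that $g_{j,r}$ is multiplication by a power of $b$.
\end{proof}

\subsection{Part (ii): the induction}
Define integers $e_i$ by
\[
e_0=a,\qquad e_i=dj_i+pe_{i+1},
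\]
so that $e_i/d=\sum_{m\geq0}j_{i+m}p^m$. All of them are prime to $d$. The series $\varphi^{(i)}:=\chi^{e_i}$ satisfy
\[
\varphi^{(i)}=B^{j_i}\bigl(\varphi^{(i+1)}\bigr)^p .
\]
We prove by induction on $N\geq1$ that, for every $i$, the series $\varphi^{(i)}$ is $N$-regular and $\eta_N(\varphi^{(i)})\in\cG$.

For $N=1$ we have $\gamma_0=\theta^{e_i}$ and $\eta_1=-b\theta^{e_i}$. The claim follows from Lemma \ref{l:invariant}(1) and (2).

Let $N\geq2$ and write $N=pn+r$ with $1\leq r\leq p$. Then $1\leq n+1\leq N-1$. By the induction hypothesis $\varphi^{(i)}$ is $(N-1)$-regular, $\varphi^{(i+1)}$ is $(n+1)$-regular, and $\eta_{n+1}(\varphi^{(i+1)})\in\cG$. Hence
\[
y=\bigl(\eta_{n+1}(\varphi^{(i+1)})/b\bigr)^p\in\cG .
\]
By Lemma \ref{l:invariant}(3) we may apply Proposition \ref{p:frobenius}. It shows that $\varphi^{(i)}$ is $N$-regular and that $\eta_N(\varphi^{(i)})=g_{j_i,r}(y)\in\cG$.

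Taking $i=0$, we see that $\chi^a$ is regular. The Kummer series is then perfect by Lemma \ref{l:regularperfect}. This proves Theorem \ref{t:regular}. \qed

\section{Toeplitz determinants of the Artin--Schreier series}\label{s:AS}
We now use the notation of \S\ref{sss:AS}.

\begin{prop}\label{p:AS}
The Artin--Schreier series is perfect.
\end{prop}

For $G=c_0+2\sum_{n\geq1}c_nz^n\in k[\![z]\!]$, consider the symmetric Toeplitz matrices
\[
M_N(G)=\bigl(c_{|i-j|}\bigr)_{0\leq i,j<N}.
\]
The proposition follows from the next two lemmas.

\begin{lem}
If $M_N(G)$ is invertible for every $N\geq1$, then $G/H$ is perfect.
\end{lem}
\begin{proof}
Suppose that $P,Q$ solve \eqref{eq:perfect} for $G/H$. Then $Q\neq0$. Put $N=2n+2$ and
\[
X=z^n(1-z)Q,\qquad Z=z^n(1+z)P .
\]
These lie in $V_{N-1}$ and satisfy $X^*=-X$, $Z^*=Z$ and $GX\equiv Z\bmod z^N$. Let $L$ be multiplication by $G$ modulo $z^N$ on $V_{N-1}$, and let $J$ be the reversal. In the monomial basis we have $2M_N(G)=L+JLJ$. Hence
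\[
2M_N(G)X=Z-Z^*=0,
\]
although $X\neq0$.
\end{proof}

\begin{lem}
The matrix $M_N(F)$ is invertible for every $N\geq1$.
\end{lem}
\begin{proof}
Let $\bone$ denote a column of ones. For an invertible matrix $M$ put $K(M)=\bone^{t}M^{-1}\bone$. If $K(M)\neq1$, then $M-\bone\bone^{t}$ has determinant $(1-K(M))\det M\neq0$, and
\begin{equation}\label{eq:rankone}
K(M-\bone\bone^{t})=\frac{K(M)}{1-K(M)}.
\end{equation}
Write $K_0=0$, $K_N=K(M_N(F))$ and $x_N=K_N-K_{N-1}$ whenever these are defined. We show by induction that $M_N(F)$ is invertible and that $x_N\in\cG(\bF_d,p)$.

Since $\theta^{d^i}=\theta+i$, the element $\theta$ has degree $p$ over $\bF_d$. This settles the case $N=1$, where $M_1(F)=(\theta)$ and $x_1=\theta^{-1}$.

Let $N\geq2$ and write $N=dn+r$ with $1\leq r\leq d$. Then $n+1<N$. Put $y=x_{n+1}^d$; it lies in $\cG(\bF_d,p)$ by Lemma \ref{l:generic}. Let $s\in\{r-1,r\}$. If we sort the indices by their classes modulo $d$, the matrix $M_{dn+s}(F^d)$ becomes block diagonal. There are $s$ blocks $M_{n+1}(F)$ and $d-s$ blocks $M_n(F)$, with all entries raised to the $d$-th power. So it is invertible, and
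\[
K\bigl(M_{dn+s}(F^d)\bigr)=sK_{n+1}^d+(d-s)K_n^d=sy\neq1 .
\]
We have $F=F^d-H$ and $M_{dn+s}(H)=\bone\bone^{t}$. By \eqref{eq:rankone} the matrix $M_{dn+s}(F)$ is invertible and $K_{dn+s}=sy/(1-sy)$. Consequently
\begin{equation}\label{eq:ASrecursion}
x_N=\frac{y}{(1-ry)\bigl(1-(r-1)y\bigr)} .
\end{equation}
The right-hand side is a rational function of $y$ of degree one or two. As $p>2$, Lemma \ref{l:generic} gives $x_N\in\cG(\bF_d,p)$.
\end{proof}

\section{Proofs of the main theorems}\label{s:main}

\subsection{Proof of Theorem \ref{t:degrees} and Corollary \ref{c:cubic}}
By Lemmas \ref{l:perfect}(1) and \ref{l:degree} it is enough to find a perfect series in one of the two families.

In case (i) we use Proposition \ref{p:AS}. For $d=p=3$, equation \eqref{eq:ASequation} is the equation in Corollary \ref{c:cubic}.

In case (ii), let $k_0\subset k$ be a finite field containing the $d$-th roots of unity. Choose $b$ so that $-b$ generates $k_0^\times$, and choose $\theta$ with $\theta^d=-b$. Then $\bF_p(b)=k_0$, and $b^2\neq1$ because $d\geq3$. The class of $-b$ in $k_0^\times/(k_0^\times)^d$ has order $d$, so $[k_0(\theta):k_0]=d$ by Kummer theory. Thus condition (A) of Theorem \ref{t:regular} holds, and we may take $a=1$. \qed

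\subsection{Exponents with two digits}
\begin{lem}\label{l:digits}
Let $\ell\neq p$ be an odd prime. There are infinitely many odd multiples $d$ of $\ell$, prime to $p$, with the following property: for some odd integer $a$ prime to $d$, every $p$-adic digit of $a/d$ is $0$ or $p-1$.
\end{lem}
\begin{proof}
Choose a power $h>1$ of $p$ with $h\equiv1\bmod\ell$, and put $c=(h-1)/(p-1)$. Let $s\geq c$ be a power of $2$ and let $m>s$ be an odd multiple of $\ell$. Define
\[
u=1+h+\dots+h^{s-1},\qquad v=1+h+\dots+h^{m-1},\qquad
w=-\frac{u}{cv}=(p-1)u\sum_{i\geq0}h^{mi}\in\bZ_p .
\]
The last expression shows that every digit of $w$ is $0$ or $p-1$.

Write $w=a/d$ in lowest terms with $d>0$. Then $d$ is prime to $p$. Since $\gcd(s,m)=1$, the integers $u$ and $v$ are coprime, so $v$ divides $d$. As $v\equiv m\equiv0\bmod\ell$, the prime $\ell$ divides $d$, and $d$ tends to infinity with $m$. Next, $v$ is odd, and
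\[
u=(1+h)(1+h^2)(1+h^4)\cdots(1+h^{s/2})
\]
is divisible by $s$, hence by the largest power of $2$ dividing $c$. Thus $d$ is odd.

If $a$ is even, replace $w$ by $-1-w=(-d-a)/d$. This makes the numerator odd and replaces each digit $j$ by $p-1-j$.
\end{proof}

\subsection{Descent to $\bF_q$}
\begin{lem}\label{l:descent}
Let $\alpha$ be a perfect Kummer series attached to $(d,a,\theta)$ with $a$ odd. Suppose that $q$ is a power of $p$ and that $\theta^q=s\theta^e$ with $s,e\in\{\pm1\}$. Then $\bF_q[\![T^{-1}]\!]$ contains a perfect series of degree $d$.
\end{lem}
\begin{proof}
Let $\sigma$ act on series by raising their coefficients to the $q$-th power. It does not matter whether we expand in $z$ or in $T^{-1}$. The series $\chi_\theta$ is determined by its constant term and its $d$-th power, and $d$ is odd. This gives
\[
\sigma\chi_\theta=\chi_{\theta^q},\qquad\chi_{-\theta}(z)=-\chi_\theta(-z),\qquad\chi_{1/\theta}=1/\chi_\theta .
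\]
Since $a$ is odd, $\varphi=\chi_\theta^a$ satisfies $(\sigma\varphi)(z)=s\varphi(sz)^e$. Substituting this in $\alpha=(\varphi-z)/(1-z\varphi)$, and regarding $\alpha$ as a series in $T^{-1}$, we find
\[
(\sigma\alpha)(T)=s\,\alpha(sT)^e .
\]
Choose $\kappa\in k^\times$ with $\kappa^q=-\kappa$. Put $c=1$ if $s=1$ and $c=\kappa$ if $s=-1$, so that $c^q=sc$. The series
\[
\beta(T)=\theta^{-a}\alpha(cT)
\]
satisfies $\beta(\infty)=1$ and $\sigma\beta=\beta^e$. If $e=1$, then $\beta$ is fixed by $\sigma$. If $e=-1$, then $\kappa(\beta-1)/(\beta+1)$ is fixed by $\sigma$. In either case the resulting series is perfect of degree $d$ by Lemmas \ref{l:perfect}(2) and \ref{l:degree}.
\end{proof}

\subsection{Proof of Theorem \ref{t:fields}}
As $q\geq5$, the numbers $q-1$ and $q+1$ are not both powers of $2$. Let $\ell$ be an odd prime dividing one of them, and let $\theta\in k^\times$ have order $4\ell$. The order $2\ell$ of $\theta^2$ divides $q-1$ or $q+1$. Hence $\theta^q=s\theta^e$ for some $s,e\in\{\pm1\}$.

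Let $d$ and $a$ be as in Lemma \ref{l:digits}. Since $d$ is an odd multiple of $\ell$, the element $b=-\theta^d$ has order $4$. Thus $b^2\neq1$, the group $\Gamma$ has order $4$, and $\theta\notin\Gamma$. Condition (B) of Theorem \ref{t:regular} holds, so the Kummer series attached to $(d,a,\theta)$ is perfect. Lemma \ref{l:descent} provides a perfect series of degree $d$ over $\bF_q$, and its partial quotients are linear by Lemma \ref{l:perfect}(1). There are infinitely many choices of $d$. \qed

\appendix
\section{On the determinants $D_{j,r}$}
We keep the notation of \S\ref{ss:frobenius}. Only the assumption $b\neq0$ is used here.

\subsection{A factorization}
Write $n_+=\max(n,0)$. For $n\geq1$ let
\[
E_n(Y)=(1-Y)^{\lceil n/2\rceil}(1+Y)^{\lfloor n/2\rfloor},
\]
and let $E_n=1$ for $n\leq0$. For $n\geq1$ this is $\det(1-YJ)$, where $J$ reverses a basis of length $n$.

\begin{lem}\label{l:factor}
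Let $0\leq j,r\leq p$. The polynomial $D_{j,r}$ has degree $j$ and constant term $1$, and
\[
D_{j,r}(Y)=E_{j-r}(Y)\,E_{j+r-p}(b^pY)\,\widetilde D_{j,r}(Y)
\]
for a polynomial $\widetilde D_{j,r}$ of degree $j-(j-r)_+-(j+r-p)_+$.
\end{lem}
\begin{proof}
The reversal is invertible and $z$ is a unit modulo $(z-b)^j$. So $C_{j,r}$ is invertible, and $\deg D_{j,r}=j$. We have $C_{j,r}(z^i)\equiv z^{r+j-1-i}$ and $z^p\equiv b^p$ modulo $(z-b)^j$. Therefore
\begin{align*}
C_{j,r}(z^i)&=z^{r+j-1-i}&&\text{for }r\leq i\leq j-1,\\
C_{j,r}(z^i)&=b^pz^{j+r-p-1-i}&&\text{for }0\leq i\leq j+r-p-1 .
\end{align*}
The two ranges are disjoint, and each spans a subspace stable under $C_{j,r}$. These subspaces contribute the first two factors. The quotient of $V_{j-1}$ by their sum contributes $\widetilde D_{j,r}$.
\end{proof}

\subsection{The degree of $g_{j,r}$}
\begin{lem}\label{l:degreeg}
For $0\leq j\leq p-1$ and $1\leq r\leq p$, the function $g_{j,r}$ is non-constant of degree at most $p$.
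\end{lem}
\begin{proof}
It suffices to prove this for $\rho_{j,r}$. By Lemma \ref{l:factor} we have $R_{j,r}(0)=1$, and $R_{j,r}$ has a simple pole at infinity. So $\rho_{j,r}(0)=1$ and $\rho_{j,r}(\infty)=-1$, and $\rho_{j,r}$ is not constant.

The factor $E_{j+1-r}(Y)$ is common to $D_{j+1,r}$ and $D_{j,r-1}$. Cancelling it gives
\[
\deg\rho_{j,r}\leq2j+1-2(j+1-r)_+\leq2r-1 .
\]
Put $s=j+r-p$. If $s\geq1$, the quotient $E_{s+1}(b^pY)/E_{s-1}(b^pY)=1-b^{2p}Y^2$ is even, so these two factors disappear from $\rho_{j,r}$. Hence in all cases
\[
\deg\rho_{j,r}\leq2j+1-2s_+\leq2p-2r+1 .
\]
The two bounds add up to $2p$, so one of them is at most $p$.
\end{proof}

\subsection{The digits $0$ and $p-1$}
\begin{lem}\label{l:extreme}
For $j\in\{0,1,p-1,p\}$ and $0\leq r\leq p$, all roots of $D_{j,r}$ lie in $\Gamma$. For $1\leq r\leq p$ we have
\[
g_{0,r}(Y)=b^rY,\qquad g_{p-1,r}(Y)=b^{p+1-r}Y .
\]
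\end{lem}
\begin{proof}
We have $D_{0,r}=1$ and $D_{1,r}=1-b^rY$, which gives the formula for $g_{0,r}$. Lemma \ref{l:factor} gives
\[
D_{p,r}=E_{p-r}(Y)E_r(b^pY),\qquad D_{p-1,0}=E_{p-1}(Y),\qquad D_{p-1,p}=E_{p-1}(b^pY).
\]
Let $j=p-1$ and $1\leq r\leq p-1$. The quotient in the proof of Lemma \ref{l:factor} is then spanned by $z^{r-1}$. As $(z-b)^{p-1}=\sum_{i=0}^{p-1}b^{p-1-i}z^i$, we have
\[
C_{p-1,r}(z^{r-1})=z^{p-1}-(z-b)^{p-1}=-\sum_{i=0}^{p-2}b^{p-1-i}z^i .
\]
The coefficient of $z^{r-1}$ is $-b^{p-r}$. Thus
\[
D_{p-1,r}=E_{p-1-r}(Y)\,E_{r-1}(b^pY)\,(1+b^{p-r}Y).
\]
This proves the assertion about the roots. It also shows that
\[
R_{p-1,1}=1-b^pY,\qquad R_{p-1,r}=\frac{1-b^{2p}Y^2}{1+b^{p+1-r}Y}\quad(2\leq r\leq p).
\]
In both cases $\rho_{p-1,r}=(1-b^{p+1-r}Y)/(1+b^{p+1-r}Y)$, which gives the formula for $g_{p-1,r}$.
\end{proof}

\begin{thebibliography}{AAA84}

\bibitem[AAA84]{AAA} W. Al-Salam, W. R. Allaway and R. Askey, \emph{Sieved ultraspherical polynomials}, Trans. Amer. Math. Soc. \textbf{284} (1984), 39--55.

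\bibitem[BS76]{BS76} L. E. Baum and M. M. Sweet, \emph{Continued fractions of algebraic power series in characteristic $2$}, Ann. of Math. \textbf{103} (1976), 593--610.

\bibitem[BS77]{BS77} L. E. Baum and M. M. Sweet, \emph{Badly approximable power series in characteristic $2$}, Ann. of Math. \textbf{105} (1977), 573--580.

\bibitem[IL92]{IL} M. E. H. Ismail and X. Li, \emph{On sieved orthogonal polynomials IX: orthogonality on the unit circle}, Pacific J. Math. \textbf{153} (1992), 289--297.

\bibitem[Las08]{Las08} A. Lasjaunias, \emph{Algebraic continued fractions in $\bF_q(\!(T^{-1})\!)$ and recurrent sequences in $\bF_q$}, Acta Arith. \textbf{133} (2008), 251--265.

\bibitem[Las18]{Las18} A. Lasjaunias, \emph{On particular families of hyperquadratic continued fractions in power series fields of odd characteristic}, arXiv:1803.01739.

\bibitem[LR02]{LR} A. Lasjaunias and J.-J. Ruch, \emph{Algebraic and badly approximable power series over a finite field}, Finite Fields Appl. \textbf{8} (2002), 91--107.

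\bibitem[LY14]{LY} A. Lasjaunias and J.-Y. Yao, \emph{Hyperquadratic continued fractions over a finite field of odd characteristic with partial quotients of degree $1$}, arXiv:1405.2171.

\bibitem[Mah49]{Mahler} K. Mahler, \emph{On a theorem of Liouville in fields of positive characteristic}, Canad. J. Math. \textbf{1} (1949), 397--400.

\bibitem[MR86]{MR} W. H. Mills and D. P. Robbins, \emph{Continued fractions for certain algebraic power series}, J. Number Theory \textbf{23} (1986), 388--404.

\bibitem[Rob99]{Robbins} D. P. Robbins, \emph{Cubic Laurent series in characteristic $2$ with bounded partial quotients}, arXiv:math/9903092.

\bibitem[Sch00]{Schmidt} W. M. Schmidt, \emph{On continued fractions and diophantine approximation in power series fields}, Acta Arith. \textbf{95} (2000), 139--166.

\bibitem[Sch17]{Schur} I. Schur, \emph{\"Uber Potenzreihen, die im Innern des Einheitskreises beschr\"ankt sind}, J. Reine Angew. Math. \textbf{147} (1917), 205--232.

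\bibitem[Sim05]{Simon} B. Simon, \emph{Orthogonal polynomials on the unit circle, Parts 1 and 2}, Amer. Math. Soc. Colloq. Publ. \textbf{54}, 2005.

\end{thebibliography}

\end{document}
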